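# An Adiabatic Theorem for Extended Systems without a Gap, and Passage through a Quantum Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem for interacting quantum lattice systems, with the thermodynamic limit taken first and no gap assumed. The hypothesis is that the low temperature Gibbs state continues analytically, with a mild bound, to a complex neighborhood of the path. The estimate has an explicit constant, which is good enough to cross a critical point. We deduce that a slow ramp of the transverse field carries the Ising chain, with an arbitrary weak symmetric perturbation, through its phase transition with a residual energy density that vanishes as a power of the ramp rate. We also show that a smooth and unique ground state is not enough for an adiabatic theorem in an extended system.

## 1. Introduction and Motivation

The adiabatic theorem says that a slowly driven quantum system stays near its ground state. Avron and Elgart [2] showed that this does not require a spectral gap. It is enough that the eigenprojection has finite rank and depends smoothly on time.

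Their theorem does not reach bulk matter. When the driving acts everywhere, ground states at different times become orthogonal as the volume grows, and no smooth projection survives the limit. One must then ask about the energy per site and about local observables. Bachmann, De Roeck and Fraas [3] proved an adiabatic theorem of this kind, but it needs a gap. This excludes the situation of most interest for annealing and for the Kibble–Zurek theory, which is a ramp from one phase to another.

The difficulty is easy to state. Let $\delta$ be the energy per site above the ground state. If the static susceptibility is finite, the variational principle gives $|\dot\delta|\le C\sqrt\delta$. This inequality has solutions that leave zero. It allows a few soft excitations to gain energy from the driving, decay into many soft excitations, and repeat the cycle. We show that such an avalanche can occur even if the ground state is a unique, smoothly varying product state.

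Our main result is that analyticity rules out the avalanche. The mechanism is that of Harnack's inequality. Suppose an excitation energy $\omega(z)$ is analytic in a parameter $z$ and keeps a positive real part for $|z|<R$. Then $|\omega'(0)|\le 2\omega(0)/R$, however small $\omega(0)$ is. Soft excitations can therefore gain energy only in proportion to the energy they already have. We prove an operator version of this statement. It does not refer to individual levels, and it survives the thermodynamic limit.

Near a critical point the domain of analyticity shrinks to a sector. The energy can then be amplified by a power of the distance to the critical point, and the opening of the sector determines the power. If the sector is wide enough, the amplification is too weak to make up for the smallness of the energy produced at the transition. We verify this for weakly perturbed Ising chains, which need not be integrable, and for a topological transition of interacting fermions in two dimensions.

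We do not obtain the Kibble–Zurek exponent. Our powers of the ramp rate are much smaller than the predicted ones. Metals, and transitions far from a free fermion point, are not treated.

## 2. Formulation of the Problem and the Main Results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. Each site carries a spin or a fixed number of fermion modes. An *extensive operator* is a sum $\sum_X\Phi_X$ of terms supported in sets $X\subset\Lambda$, even in the case of fermions, such that
$$\sup_x\sum_{X\ni x}e^{\operatorname{diam}X}\|\Phi_X\|$$
is bounded uniformly in $L$. We consider self-adjoint Hamiltonians $H(s)$, $s\in[0,1]$, such that $H$ and its termwise derivatives $\dot H,\ddot H$ are extensive, uniformly in $s$. Translation invariance is not assumed.

In scaled time the density matrix obeys
$$i\dot\rho(s)=\tau[H(s),\rho(s)].$$
Let $E(s)$ be the lowest eigenvalue of $H(s)$. The *residual energy density* is
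$$\delta(s)=\frac1N\big(\operatorname{Tr}\rho(s)H(s)-E(s)\big).$$
Constants $c,C>0$ never depend on $L$, $\tau$ or the inverse temperature $\beta$.

**Definition 1.** An operator $H$, not necessarily self-adjoint, is *$(\beta,\varphi)$-regular* if
$$\|e^{-\beta H}\|\le e^{\varphi N}\,\big|\operatorname{Tr}e^{-\beta H}\big|. \tag{1}$$
The path $H(s)$ is *regular with radius $R$* if there is a function $1\le\varphi(\beta)=o(\beta)$ with the following property. For each $\beta\ge2$ and all $L\ge L_0(\beta)$, the operator $H(s)+z\dot H(s)$ is $(\beta,\varphi(\beta))$-regular for all $s$ and all complex $|z|\le R$.

**Theorem 1.** *Let the path be regular with radius $R$. For every initial state, every $\beta\ge2$, $L\ge L_0(\beta)$ and $\tau\ge1$,*
$$\delta(s)\le e^{2s/R}\Big(\delta(0)+C\frac{\varphi(\beta)}\beta+C\frac{\beta^{2d+4}}\tau\Big).$$
*In particular, if the system starts in a ground state, then*
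$$\lim_{\tau\to\infty}\ \limsup_{L\to\infty}\ \sup_s\delta(s)=0 .$$

*Remark 1.* Regularity is a condition on equilibrium only. It says that the partition function has no zeros near the path, and that the continued Gibbs state has norm at most $e^{o(\beta)N}$. The second requirement is weak. It holds if the continued expectation of every product of $n$ Pauli or Majorana operators is bounded by $\beta^{Cn}$. Section 6.5 gives regular paths that are critical at all times.

*Remark 2.* Suppose the interaction is translation invariant and the system starts in a ground state. Then every limit of the spatial averages of $\rho(s)$ minimizes the energy density. If the minimizer is unique, the averages of all local observables converge.

Our second result concerns paths that are not regular, because they cross a phase transition. Let $X_x,Y_x,Z_x$ be the Pauli matrices of a chain with free ends, and let
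$$H(s)=-\sum_xZ_xZ_{x+1}-g(s)\sum_xX_x+\lambda W. \tag{2}$$
Here $W$ is the sum of the translates of a fixed self-adjoint local operator that is *even*, meaning that it commutes with $\prod_xX_x$. For $\lambda=0$ the chain is ordered when $g<1$ and disordered when $g>1$.

**Theorem 2.** *Given $W$ and $g_{\max}$, there are $\lambda_0,C_0>0$ such that the following holds for real $|\lambda|\le\lambda_0$. Let $g:[0,1]\to[0,g_{\max}]$ be $C^2$, with $\dot g$ nowhere zero, and let the chain start in a ground state. Then, for $\tau\ge1$,*
$$\limsup_{L\to\infty}\ \sup_s\delta(s)\le C\tau^{-1/56}.$$
*Suppose also that $|g(s)-1|>C_0|\lambda|$ and that $A$ is an even local observable. As $L\to\infty$, the spatial averages of $A$ in $\rho(s)$ and in a ground state of $H(s)$ differ by at most $C_{A,s}\tau^{-1/112}$.*

*Remark 3.* The coupling $\lambda$ stays fixed as $\tau\to\infty$, so the interaction is not a small perturbation of the dynamics. Section 5 states a more general theorem, which includes two dimensions and arbitrary initial states.

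The third result shows that smoothness of the ground state cannot replace regularity.

**Theorem 3.** *There is a path of Hamiltonians on a spin-$\frac12$ chain, all of whose $s$-derivatives are extensive, with the following properties.*

1. *The ground state has energy zero. It is a tensor power of a one-spin state that depends smoothly on $s$.*
2. *Let $n_x(s)$ project spin $x$ on the orthogonal state. Then $H(s)\ge\sum_xa_xn_x(s)$, where the $a_x>0$ do not depend on $s$ or $L$. The density of sites with $a_x<a$ tends to zero with $a$.*
3. *Starting from the ground state, $\limsup_{\tau\to\infty}\liminf_{L\to\infty}\delta(1)>0$.*

By the second property, the ground state is unique in the thermodynamic sense too: a vanishing residual energy density forces a vanishing density of flipped spins. The example is not translation invariant. Its interactions have infinite range and decay faster than any exponential.

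### 2.1 The Results of Greenblatt, Lange, Marcelli and Porta

The closest work in spirit is [10], which also controls real time dynamics through imaginary time. There the Duhamel series for a weak, slowly switched perturbation is Wick rotated term by term. Convergence down to zero temperature requires summable Euclidean correlations, which are established for gapped systems. The extension to gapless systems is raised as an open problem. We do not expand in the driving. The passage from imaginary to real time is made by a maximum principle.

## 3. A Survey of Related Results

### 3.1 A Single Eigenvalue

Kato [14] treated isolated eigenvalues and finitely many crossings. The gap was removed by Avron and Elgart [2] and by Bornemann [4]; see also [25]. These theorems take $\tau\to\infty$ at fixed volume.

### 3.2 Extended Systems

Estimates that are uniform in the volume were proved for gapped spin systems in [3] and for gapped fermions in [16]. It suffices to have a gap in the bulk [12], or a gap before certain perturbations are added [26]. Low and positive temperatures are studied in [10, 11, 13]. None of these results follows a ground state through a bulk phase transition.

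### 3.3 Ramps through a Critical Point

The Kibble–Zurek argument predicts a defect density of order $\tau^{-1/2}$ for the chain (2) [19, 29]. For $\lambda=0$ the dynamics splits into Landau–Zener problems, and the prediction can be checked exactly [8]. We know of no earlier proof that the density tends to zero for a fixed perturbation that destroys this structure. Polkovnikov and Gritsev [20] pointed out, using harmonic models, that the adiabatic and thermodynamic limits need not commute.

### 3.4 Zeros of the Partition Function

Absence of zeros is the criterion of Yang and Lee for absence of a phase transition [27]. Its classical consequences are developed in [7]. Recently it has been used to prove a gap for quantum magnets in a field [5, 21]. Here it is used in place of a gap.

## 4. The Adiabatic Theorem and a Commutator Inequality

The proof in [2] solves a commutator equation up to a remainder that is small in norm. We write instead
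$$\dot H=\dot F+i[H,X]+Y,\qquad X=-\int_0^T(1-u/T)\,e^{iuH}\dot He^{-iuH}du,$$
where $F$ is the free energy at low temperature. The remainder $Y$ is the average of $\dot H-\dot F$ over a time $T$. Its norm is in general of order $N$. We show that it is bounded above by a multiple of $H-F$, up to an error $o(N)$.

The basic lemma is an operator form of Harnack's inequality. Its proof is an interpolation argument of the kind introduced by Stein [24].

**Lemma 1.** *Let $A(\xi)$ be a matrix function, holomorphic near $|\xi|\le1$ and self-adjoint for real $\xi$. Suppose that $\|e^{-tA(\xi)}\|\le e^K$ for all $t\ge0$ and $|\xi|\le1$. Then, for every $T>0$,*
$$\frac1T\int_0^Te^{iuA(0)}A'(0)\,e^{-iuA(0)}\,du\le2A(0)+\frac{4K}{\pi T}. \tag{3}$$

*Proof.* The map $\zeta=(1+\xi)/(1-\xi)$ takes the upper half of the disc to the first quadrant. Define
$$U(\zeta)=\exp\big(-iTA(\xi)/\zeta\big).$$
On the positive real axis $U$ is unitary. At $\zeta=iy$, $y>0$, it equals $e^{-(T/y)A}$ and has norm at most $e^K$. Throughout the quadrant, $\log\|U\|\le T\sup\|A\|/|\zeta|$.

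This is growth of order one in the variable $1/\zeta$, in a sector of opening $\pi/2$. The Phragmén–Lindelöf principle therefore applies to the matrix elements of $\zeta^{2iK/\pi}U(\zeta)$. It gives
$$\|U(\zeta)\|\le\exp\Big(\frac{2K}\pi\arg\zeta\Big).$$
Since $d\xi/d\zeta=1/2$ at $\zeta=1$, Duhamel's formula gives $U(1)^{-1}U(1+iy)=1+yB+O(y^2)$, where
$$B=\int_0^Te^{iuA(0)}\Big(\tfrac12A'(0)-A(0)\Big)e^{-iuA(0)}\,du.$$
The operator $B$ is self-adjoint. Taking expectations and letting $y\downarrow0$, we get $B\le2K/\pi$. This is (3). ∎

The factor 2 is optimal, as the scalar function $A=\zeta(\xi)$ shows. Its value matters at a critical point. For the same reason, we allow general holomorphic images of the disc in the next statement.

**Proposition 1.** *Fix $L$, $\beta\ge2$ and $\varphi\ge1$. For $s\in[s_0,s_1]$, let $z_s(\xi)$ be holomorphic near $|\xi|\le1$, real for real $\xi$, and bounded by $R$ on the disc. Suppose that $z_s(0)=0$ and $z_s'(0)=2/\kappa(s)$, where $\kappa>0$ is piecewise continuous. Suppose that $H(s)+z_s(\xi)\dot H(s)$ is $(\beta,\varphi)$-regular for $|\xi|\le1$. Then*
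$$\delta(s_1)\le\exp\Big(\int_{s_0}^{s_1}\kappa\,ds\Big)\big(\delta(s_0)+C\epsilon\big),\qquad \epsilon=\frac\varphi\beta+\frac{\beta^{2d+4}}\tau. \tag{4}$$
*The constant $C$ depends only on $R$, $d$, the dimension per site and the bounds on $H,\dot H,\ddot H$.*

*Proof.* Put $T=\beta^2$. Since $\delta\le C$, we may assume $T\le\tau$. Continue the path linearly beyond $s=1$.

Fix $s$ and write $H_\xi=H(s)+z_s(\xi)\dot H(s)$. By (1) the partition function of $H_\xi$ has no zeros. Hence $F_\xi=-\beta^{-1}\log\operatorname{Tr}e^{-\beta H_\xi}$ has a holomorphic branch that is real for real $\xi$. Set
$$A(\xi)=H_\xi-F_\xi+\varphi N/\beta.$$
Then (1) says that $\|e^{-\beta A}\|\le1$. Since $\|e^{-\beta H_\xi}\|\ge e^{-\beta\|H_\xi\|}$, it also gives $\operatorname{Re}F_\xi-\varphi N/\beta\le\|H_\xi\|$. Thus $\|e^{-tA}\|\le e^{2\beta\|H_\xi\|}$ for $0\le t\le\beta$, and by the semigroup property for all $t\ge0$.

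We apply Lemma 1 with $K=C\beta N$. Let $F(s)$ be the free energy of $H(s)$. Then $A'(0)=2(\dot H-\dot F)/\kappa$, and we obtain
$$\frac1T\int_0^Te^{iuH}\dot He^{-iuH}du-\dot F\le\kappa\Big(H-F+\frac{C\varphi N}\beta\Big). \tag{5}$$

It remains to compare this frozen evolution with the true one. The Lieb–Robinson bound [17], summed over the local terms, gives
$$\big\|[B,e^{iuH}B'e^{-iuH}]\big\|\le CN(1+|u|)^d$$
for extensive $B,B'$. Put $w(s)=\operatorname{Tr}\rho(s)\dot H(s)$. Within a physical time $u\le T$, the local terms of $H$ and $\dot H$ change by $O(T/\tau)$. Duhamel's formula then yields
$$\big|\operatorname{Tr}\rho(s)e^{iuH(s)}\dot H(s)e^{-iuH(s)}-w(s+u/\tau)\big|\le CNT^{d+2}/\tau. \tag{6}$$
Moreover $|w|\le CN$. The integrals of $w(s+u/\tau)$ and $w(s)$ over any interval therefore differ by at most $CNT/\tau$.

Let $ND(s)$ be the expectation in $\rho(s)$ of the bracket on the right of (5). Then $N\dot D=w-\dot F$. Since $E-CN/\beta\le F\le E$, we have $\delta\le D\le\delta+C\varphi/\beta$. Take the expectation of (5), use (6), and integrate:
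$$D(s)\le D(s_0)+\frac{CT^{d+2}}\tau+\int_{s_0}^s\kappa D\,ds'.$$
Gronwall's inequality gives (4). ∎

The choice $z_s(\xi)=R\xi$ proves Theorem 1.

Physically, $\kappa$ bounds the Grüneisen ratio, the relative rate at which the driving changes the excitation energy. Inequality (5) bounds this ratio in all stationary states, thermal or not. This is why no ergodic hypothesis is needed. At a quantum critical point the ratio is expected to diverge as the inverse distance to that point [28]. Our bound in the next section has this form.

## 5. Crossing a Critical Point

Let $d=1$ or $2$. Put two Majorana operators $c_{x,1},c_{x,2}$, with square one, at each site. Let $H_0(m)=\frac14\,c\cdot h_mc$, where $h_m$ has the symbol
$$h_m(k)=2\Big[\sigma_1\sin k_1+\sigma_3\sin k_2+\sigma_2\Big(m+\sum_{i=1}^d(1-\cos k_i)\Big)\Big].$$
The $\sigma_3$ term is absent for $d=1$. We consider
$$\mathcal H(m)=H_0(m)+\lambda W,\qquad M=\partial_m\mathcal H=-i\sum_xc_{x,1}c_{x,2}.$$
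Here $W$ is the sum of the translates of a fixed even self-adjoint polynomial. We take it to have no constant term. For $d=2$ and $\lambda=0$, the point $m=0$ separates a trivial from a chiral $p$-wave superconductor.

Fix a compact interval $\mathcal I\subset(-2,\infty)$ that contains $0$. We take $L$ large compared with the range of $W$ and of any local observable considered.

**Theorem 4.** *There are $\lambda_0,C_0>0$ such that the following holds for real $|\lambda|\le\lambda_0$. Let $m:[0,1]\to\mathcal I$ be $C^2$, with $\dot m$ nowhere zero, and let $H(s)=\mathcal H(m(s))$. For every initial state, $\tau\ge1$ and $L\ge\tau^{1/(2d+5)}$,*
$$\sup_s\delta(s)\le C\big(\delta(0)^{1/8}+\tau^{-1/(16d+40)}\big). \tag{7}$$
*Let $\bar A$ be the sum of the translates of an even self-adjoint local operator. If $|m(s)|>C_0|\lambda|$ and $\rho'$ is a ground state of $H(s)$, then*
$$N^{-1}\big|\operatorname{Tr}(\rho(s)-\rho')\bar A\big|\le C_{A,s}\big(\delta(s)+L^{-1}\big)^{1/2}. \tag{8}$$

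The proof needs three facts about equilibrium. For small constants $\mu_1>0$ and $0<r_1\le\mu_1/20$, let
$$\Omega=\big\{|\mu|\le\mu_1,\ |\operatorname{Im}\mu|\le3|\operatorname{Re}\mu|\big\}\cup\big\{|\mu|\ge\mu_1/10,\ \operatorname{dist}(\mu,\mathcal I)\le r_1\big\}.$$

**Proposition 2.** *There are $\mu_1,r_1,\lambda_0,\eta_0,C_0>0$ with the following property. For real $|\lambda|\le\lambda_0$ and $L\ge\beta\ge2$, there is a real number $\nu=\nu(\lambda,\beta,L)$, with $|\nu|\le C_0|\lambda|$, such that:*

*(a) $\mathcal H(\nu+\mu)$ is $(\beta,C\log\beta)$-regular for all $\mu\in\Omega$.*

*(b) Let $Ne(\mu)$ be the ground state energy of $\mathcal H(\nu+\mu)$. For $\beta^{-1/2}\le\eta\le\eta_0$,*
$$e(\eta)+e(-\eta)-2e(0)\ge-C\eta^2\log(1/\eta).$$

*(c) Given $\bar A$ and $\mu_2>0$, there is $h_0>0$, independent of $\beta$ and $L$, such that the following holds for real $\mu\in\Omega$ with $|\mu|\ge\mu_2$. The free energy of $\mathcal H(\nu+\mu)+h\bar A$ is holomorphic in $|h|<h_0$ and bounded there by $CN$.*

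The number $\nu$ is the shift of the critical point. We prove Proposition 2 in Section 6.

*Proof of Theorem 4.* We may assume that $\tau$ is large and $\delta(0)$ is small, since otherwise (7) is trivial. Take $\beta=\tau^{1/(2d+5)}$ and $\varphi=C\log\beta$. Then $\beta^{-1}\le\epsilon\le C\beta^{-1}\log\beta$ in (4). Decrease $\lambda_0$ so that $|\nu|\le r_1/2$. Put
$$\mu(s)=m(s)-\nu,\qquad\eta=(\delta(0)+\epsilon)^{2/7}.$$
Then $\eta$ is small and $\eta\ge\beta^{-1/2}$.

*Outside the window $|\mu|<\eta$.* Where $|\mu|\ge\mu_1/5$, the disc of radius $r_1/2$ about $\mu$ lies in $\Omega$. This gives $\kappa\le C$ in Proposition 1. Where $\eta\le|\mu|\le\mu_1/5$, we use the disc
$$\xi\mapsto\mu\,\frac{3\pm2\xi}{3\mp2\xi},$$
with the sign that makes $z_s'(0)$ positive. On its image the modulus is at most $5|\mu|$, and $|\mathrm{Im}|/|\mathrm{Re}|\le12/5$. So the image lies in $\Omega$. The derivative at $\xi=0$ has modulus $4|\mu|/3$, which gives $\kappa=\frac32|\dot\mu/\mu|$. On either side of the window we thus have
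$$\delta(s_1)\le C\eta^{-3/2}\big(\delta(s_0)+\epsilon\big). \tag{9}$$

*Inside the window.* Let
$$p=\frac{e(2\eta)-e(-2\eta)}{4\eta},\qquad\tilde e(\mu)=e(\mu)-e(0)-p\mu.$$
The function $\tilde e$ is concave and vanishes at $0$. By (b), $\tilde e(\pm2\eta)\ge-\omega$ with $\omega=C\eta^2\log(1/\eta)$. Concavity gives $|\tilde e|\le\omega$ on $[-2\eta,2\eta]$.

Define $u=\delta+\tilde e(\mu)$ and $y=N^{-1}\operatorname{Tr}\rho M-p$. The equation of motion gives $\dot u=\dot\mu\,y$. The variational principle for $\mathcal H(\nu\pm2\eta)$ gives
$$u+(\pm2\eta-\mu)\,y\ge-\omega.$$
For $|\mu|\le\eta$ it follows that $\eta|y|\le u+\omega$. The window has length $2\eta$, so $u+\omega$ grows in it by a factor of at most $e^2$. Hence, within the window,
$$\delta(s_1)\le C\big(\delta(s_0)+\eta^2\log(1/\eta)\big). \tag{10}$$

Applying (9), (10) and (9) in turn, we find
$$\sup_s\delta(s)\le C\eta^{-3}\big(\delta(0)+\epsilon\big)+C\eta^{1/2}\log(1/\eta)\le C\eta^{1/2}\log(1/\eta).$$
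Since $\eta^{1/2}=(\delta(0)+\epsilon)^{1/7}$, this implies (7).

For (8), use (c) with $\beta=L$, and call the free energy $F(h)$. Every state $\rho$ obeys $\operatorname{Tr}\rho(H+h\bar A)\ge F(h)$ for real $h$. If its residual energy density is $\delta$, Cauchy's estimate on $F''$ gives
$$h\big(\operatorname{Tr}\rho\bar A-F'(0)\big)\ge-CN\big(\delta+L^{-1}+h^2\big),\qquad|h|\le h_0/2.$$
Optimize over $h$ of either sign, and apply the result to $\rho(s)$ and to $\rho'$. ∎

*Proof of Theorem 2.* Set $c_{x,1}=Z_x\prod_{y<x}X_y$ and $c_{x,2}=Y_x\prod_{y<x}X_y$. Then $X_x=ic_{x,1}c_{x,2}$ and $Z_xZ_{x+1}=ic_{x,2}c_{x+1,1}$. Even local spin operators become even local polynomials. So (2) equals $\mathcal H(g(s)-1)$, with $d=1$, up to a bounded number of local terms.

These terms change the ground state energy by $O(1)$. By the Lieb–Robinson bound, at fixed $\tau$ they also change the evolved expectation of an extensive operator by $O(1)$. Neither change affects densities as $L\to\infty$. The claims follow from (7) and the proof of (8). ∎

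## 6. Fine Print: The Equilibrium Estimates

We prove Proposition 2 by fermionic renormalization. For non-integrable Ising models this method is due to Pinson and Spencer [23], and was developed in [9, 15]. In particular, the irrelevance of the quartic term and the shift of the critical point come from that work. We need complex masses and bounds on correlations of all orders, so we give a complete argument.

### 6.1 Grassmann Integrals

Write $p=(k_0,k)$, with $k\in(-\pi,\pi]^d$. The imaginary time propagator $S$ of $H_0(\mu)$ has the symbol
$$\hat S(p)=2\big(-ik_0+h_\mu(k)\big)^{-1}=\frac{2\,(ik_0+h_\mu(k))}{\mathcal D},$$
$$\mathcal D=k_0^2+4\sum_i\sin^2k_i+4\Big(\mu+\sum_i(1-\cos k_i)\Big)^2.$$
It is evaluated at $k_0\in\frac\pi\beta(2\mathbb Z+1)$ and $k\in\frac{2\pi}L\mathbb Z^d$. At equal times we take the mean of the two one-sided limits.

For suitably small $c_0,\mu_1,r_1$, and all real $p$,
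$$|\mathcal D|\ge c\,(|p|+|\mu|)^2\qquad\text{if }|\mu|\le2c_0|p|\ \text{ or }\ \mu\in\Omega. \tag{11}$$
The first case is a small perturbation of $\mu=0$. In the sector it remains to consider $|p|\le C|\mu|$. There $\mathcal D=k_0^2+4|k|^2+4\mu^2+O(|\mu|^3)$, and $\arg\mu^2$ stays away from $\pi$. The rest of $\Omega$ is close to a compact set of real masses at which $h_\mu(k)$ is invertible.

We write $\mathcal H(\nu+\mu)=H_0(\mu)+V$, with $V=\nu M+\lambda W$. Divide $[0,\beta)$ into a large odd number $n_t$ of equal steps. Introduce Grassmann variables $\psi(y)$, where $y=(t,x,a)$ with $t$ on this grid and $a\in\{1,2\}$. They are extended antiperiodically in $t$. The symbol $\int dy$ means $\frac\beta{n_t}\sum_y$, and distances are measured on the space-time torus.

Express $V$ through products of distinct Majorana operators, replace these by $\psi(t,\cdot)$, and integrate over $t$. Call the result $V(\psi)$. For $\mu\in\Omega$ and any such product $O$,
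$$\frac{\operatorname{Tr}e^{-\beta(H_0+V)}O}{\operatorname{Tr}e^{-\beta H_0}}=\lim_{n_t\to\infty}\mathbb E_S\big[e^{-V(\psi)}O(\psi(0,\cdot))\big], \tag{12}$$
where $\mathbb E_S$ is the Gaussian expectation. The denominator is nonzero by (11). To obtain (12), expand in $V$. By Wick's theorem, each term on the right is a Riemann sum for a term of the Dyson series. The Pfaffian bounds below give dominated convergence, locally uniformly in the coefficients of $V$. All our estimates are uniform in $n_t$.

For an even polynomial $V=\sum_{n\ge2}\int v_n\,\psi(y_1)\cdots\psi(y_n)$ with antisymmetric kernels, define
$$|v_n|_\ell=\sup_{y_1}\int|v_n|\Big(1+\frac{\operatorname{diam}\{y_i\}}\ell\Big)dy_2\cdots dy_n,$$
$$\|V\|_{\ell,b}=\ell^{d+1}\sum_n\big(b\ell^{-d/2}\big)^n|v_n|_\ell.$$
We allow $V$ to depend also on a second field $\psi'$, the *spectator*. It is never integrated, and it counts in the norms as $\psi$ does.

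We say that a covariance $S'$ has *scale $\ell$*, with constants $b,\alpha$, if $|S'|_\ell\le\alpha\ell$ and
$$\Big|\operatorname{Pf}\big(\langle u_i,u_j\rangle S'(y_i,y_j)\big)_{i,j\le n}\Big|\le\big(b\ell^{-d/2}\big)^n \tag{13}$$
for all even $n$, all $y_i$ and all real unit vectors $u_i$.

**Lemma 2.** *There is $\epsilon_1\in(0,\frac14]$, depending only on $b$ and $\alpha$, such that for $\|V\|_{\ell,4b}\le\epsilon_1$,*
$$\mathbb E_{S'}e^{-V(\psi+\,\cdot\,)}=e^{-\beta Nf-\mathcal T(V)(\psi)},\qquad|f|\le C\ell^{-d-1}.$$
*The polynomial $\mathcal T(V)$ has no constant term. Both $f$ and $\mathcal T(V)$ are holomorphic in $V$, and in any parameter on which $S'$ depends holomorphically with these bounds. On this ball,*
$$\|\mathcal T(V)-\mathcal T(\tilde V)\|_{\ell,b}\le4\|V-\tilde V\|_{\ell,4b}.$$
*If $Q$ is quadratic, so is $\mathcal T(Q)$, and $\|\mathcal T(Q)-Q\|_{\ell,b}\le C\|Q\|_{\ell,4b}^2$.*

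*Proof.* We use the tree formula [1, 22]. It expresses the $r$-th cumulant of $V$ as a sum over trees on $r$ vertices. Along each line, one pair of fields is contracted by $S'$. The other fields are integrated with the covariance $\langle u_i,u_j\rangle S'$ between vertices $i$ and $j$. The result is averaged with respect to a probability measure on the unit vectors $u_i$.

Fix an external field and integrate the positions along the tree towards it. The weight $1+\operatorname{diam}/\ell$ is at most the product of the weights of the vertices and lines. The powers of $\ell$ cancel, and each line contributes $\alpha$. A field that is not on a line is either external or estimated by (13), and contributes $b$ in each case. A vertex with $d_i$ lines thus contributes at most
$$\partial_a^{d_i}\|V\|_{\ell,a}\big|_{a=2b}\le d_i!\,(2b)^{-d_i}\|V\|_{\ell,4b}.$$
By Cayley's formula, the sum of $\prod d_i!$ over trees is at most $8^rr!$. The term of order $r\ge2$ in $\mathcal T(V)$ therefore has norm at most $8^r(\alpha/4b^2)^{r-1}\|V\|_{\ell,4b}^r$. The first order term has norm at most $\|V\|_{\ell,4b}$.

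The constant terms obey the same bounds, multiplied by $C\beta N\ell^{-d-1}$. For small $\epsilon_1$ we get $\|\mathcal T(V)\|_{\ell,b}\le2\|V\|_{\ell,4b}$ on the ball of radius $2\epsilon_1$. Cauchy's estimate gives the Lipschitz bound. For quadratic $Q$ the integral is Gaussian, and the first order term is $Q$. ∎

### 6.2 Scales

Let $\gamma\ge4$, to be fixed below. Put $\ell_j=\gamma^j$ for $j\ge0$, and $\ell_{-1}=1$. Let $0\le\chi\le1$ be a smooth radial function that equals $1$ for $|p|\le\frac12$ and $0$ for $|p|\ge1$. Put $\chi_j(p)=\chi(\ell_jp)$ for $j\geq 0$, and define
$$S_{-1}=(1-\chi_0)S,\qquad S_j=(\chi_j-\chi_{j+1})S,\qquad\Delta_j=\{\mu\in\mathbb C:|\mu|\le c_0/\ell_j\}.$$
Let $J_*$ be the first $j$ with $\ell_j\ge\beta$. Then $\chi_{J_*}$ vanishes at all allowed frequencies.

**Lemma 3.** *There are constants $b$, independent of $\gamma$, and $\alpha$, such that the following covariances have scale $\ell_j$:*

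- *$S_j$, for $-1\le j<J_*$ and $\mu\in\Delta_{j+1}$, and also for $j=-1$ and $\mu\in\Omega$;*
- *$\chi_jS$, for $0\le j<J_*$ and $\mu\in\Omega\setminus\Delta_{j+1}$.*

*Their kernels are bounded by $C\ell_j^{-d}(1+|y-y'|/\ell_j)^{-d-3}$.*

*Proof.* In each case (11) holds on the support of the symbol. By Gram's inequality, a covariance $S'$ obeys (13) with $b\ell^{-d/2}$ replaced by the square root of $(\beta N)^{-1}\sum_p\|\hat S'(p)\|$. For $j\ge0$ the symbol is bounded by $C/|p|$ and supported in $|p|\le1/\ell_j$. As $L\ge\beta$, a shell $\varrho\le|p|\le2\varrho$ contains at most $C\beta N\varrho^{d+1}$ allowed momenta. The normalized sum is thus at most $C\ell_j^{-d}$, with $C$ independent of $\gamma$.

For $j=-1$, let $S^0$ be the propagator at $\mu=0$, and write
$$S_{-1}=S^0-\chi_0S^0+(1-\chi_0)(S-S^0).$$
The constants in (13) add when covariances are added. The last two terms have summable symbols, so Gram's inequality applies. For $S^0$ we use the argument of [6]; see also [18]. The Pfaffian is the Gibbs expectation of a time ordered product of Majorana operators of norm one, in several copies of the free system. At equal times the product is antisymmetrized. Hölder's inequality for traces bounds this expectation by $1$.

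We turn to the decay. For $j\ge0$, (11) bounds the derivatives of order $n$ of the symbol by $C_{n,\gamma}\ell_j^{1+n}$. Integration by parts and Poisson summation give the stated bound. For $j=-1$, all derivatives of positive order are integrable. This gives the bound at distances greater than one, and (13) gives it at shorter distances. ∎

Let $\Pi_j$ be the Fourier multiplier $\chi(\ell_jp/2)$. It acts on polynomials by the substitution $\psi\mapsto\Pi_j\psi$, which leaves the spectator alone. Since $\gamma\ge4$,
$$\Pi_j\chi_j=\chi_j,\qquad\Pi_{j+1}\Pi_j=\Pi_{j+1},\qquad\Pi_{j+2}S_j=0. \tag{14}$$

**Lemma 4.** *There is $K_0\ge1$, independent of $\gamma$, such that the following hold for $\ell\le\ell_j$.*

1. *$|\Pi_jv_n|_{\ell_j}\le K_0^n|v_n|_\ell$.*
2. *Without spectators, $|\Pi_jv_4|_{\ell_j}\le K_0^4(\ell/\ell_j)|v_4|_\ell$.*
3. *There is a linear functional $\mathcal L$ on translation invariant quadratic polynomials $q(\psi)$, independent of $j$ and $\ell$, such that*
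$$|\mathcal Lq|\le K_0|q|_\ell,\qquad\big|\Pi_j\big(q-(\mathcal Lq)M\big)\big|_{\ell_j}\le K_0^2(\ell/\ell_j)|q|_\ell.$$

*Proof.* On the covering space of the torus, $\Pi_j$ is convolution with a smooth function. This function, and $\ell_j$ times its gradient, are bounded by $\Phi(y)=C\ell_j^{-d-1}(1+|y|/\ell_j)^{-d-3}$. This gives the first claim.

Consider a monomial in $\Pi_j\psi$ of degree 2 or 4 and of diameter $\varrho$. Lift its points so that they lie within distance $\varrho$ of the first one. Its *local part* is obtained by moving all the fields to that point, keeping their indices $a$. If $\varrho\le\ell_j$, we move them one at a time. This shows that the monomial minus its local part has a kernel bounded by $C(\varrho/\ell_j)\prod_i\Phi(y_i-\cdot\,)$. If $\varrho>\ell_j$, we use $1+\varrho/\ell_j\le2\varrho/\ell_j$ and need no subtraction. In both cases the gain comes from
$$\varrho/\ell_j\le(\ell/\ell_j)(1+\varrho/\ell).$$

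There are only two fields at each point, so the local part of a quartic monomial is zero. This proves the second claim. By translation invariance, the local parts of the monomials of $q$ add up to a multiple of $M$. We call the coefficient $\mathcal Lq$. The monomials with $\varrho>\ell_j$ contribute at most $C(\ell/\ell_j)|q|_\ell$ to it. This proves the third claim. ∎

### 6.3 The Flow

Fix $\gamma=8(4K_0)^6$. Write $\|\cdot\|_j=\|\cdot\|_{\ell_j,4b}$ for $j\ge0$. In the step $j=-1$ we use Lemma 2 with $4K_0b$ in place of $b$, and put $\|\cdot\|_{-1}=\|\cdot\|_{1,16K_0b}$.

Let $\mathcal T_j$ and $f_j$ be given by Lemma 2 for the covariance $S_j$. Define
$$V_{-1}=V,\qquad V_{j+1}=\Pi_{j+1}\mathcal T_j(V_j).$$
As long as the norms stay below $\epsilon_1$, (14) gives
$$\mathbb E_Se^{-V}=\exp\Big(-\beta N\sum_{i<j}f_i\Big)\,\mathbb E_{\chi_jS}\,e^{-V_j}. \tag{15}$$

For $j\ge0$, passing from $\|\cdot\|_{\ell_j,b}$ to $\|\Pi_{j+1}\cdot\|_{j+1}$ multiplies the part of degree $n$ by at most
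$$(4K_0)^n\gamma^{2-n/2}. \tag{16}$$
This is at most $\gamma^2/4$ for all $n\ge2$, and at most $1/8$ for $n\ge6$. Without spectators, Lemma 4 improves the factor to $1/8$ for $n=4$ as well.

Split $V_j=Q_j+I_j$ into its quadratic part and the rest. For $j\ge0$, let $q_j$ be the quadratic part of $\mathcal T_j(V_j)-\mathcal T_j(Q_j)$, and let $B_j=\mathcal T_j(Q_j)-Q_j$. Let $q_{-1}$ be the quadratic part of $\mathcal T_{-1}(V)-\nu M$, and let $B_{-1}=0$.

Suppose that $\nu^2\le|\lambda|$ and that $\lambda$ is small. Comparing $V$ with $\nu M$ in Lemma 2 gives $\|I_0\|_0+|q_{-1}|_1\le C|\lambda|$. Comparing $V_j$ with $Q_j$ gives $\|I_{j+1}\|_{j+1}\le\frac12\|I_j\|_j$ and $\|q_j\|_{\ell_j,b}\le4\|I_j\|_j$. Hence
$$\|I_j\|_j+\ell_j|q_j|_{\ell_j}\le C|\lambda|2^{-j}. \tag{17}$$

The polynomial $B_j$ is translation invariant, and every term of its expansion contains a factor $S_j$. So $\Pi_{j+2}B_j=0$, and
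$$Q_j=\Pi_j\Big(\nu M+\sum_{i<j}q_i+B_{j-1}\Big).$$
Define $\nu_j=\nu+\sum_{i<j}\mathcal Lq_i$. Lemmas 2 and 4 and (17) give
$$\|Q_j\|_j\le C\big(\ell_j|\nu_j|+|\lambda|+\|Q_{j-1}\|_{j-1}^2\big). \tag{18}$$

The flow is therefore controlled by the numbers $\nu_j$ alone. Fix any $A\ge1$ and take $\lambda$ small, depending on $A$. If $|\nu|\le A|\lambda|$ and $\ell_i|\nu_i|\le A|\lambda|$ for $0\le i\le j$, then by induction
$$\|V_j\|_j\le CA|\lambda|\le\epsilon_1/2. \tag{19}$$
The constants in (17) and (18) do not depend on $A$.

*Choice of $\nu$.* Take $\mu=0$, with $\lambda$ and $\nu$ real. Consider the antilinear map that reverses the order of the fields and replaces $t$ by $-t$. It fixes $V$ and $M$, because these come from self-adjoint operators. It commutes with each Gaussian integration, because $\hat S_j(k_0,k)^*=\hat S_j(-k_0,k)$. It also commutes with $\Pi_j$ and with $q\mapsto(\mathcal Lq)M$. Therefore all $\nu_j$ are real.

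By (17) there is $C_1$, independent of $A$, with
$$|\nu_0-\nu|\le C_1|\lambda|,\qquad|\ell_{j+1}\nu_{j+1}-\gamma\ell_j\nu_j|\le C_1|\lambda|.$$
Let $\mathcal J=[-C_1|\lambda|,C_1|\lambda|]$. As $\nu$ runs through $2\mathcal J$, the continuous function $\nu_0$ covers $\mathcal J$. So it maps some closed subinterval onto $\mathcal J$. If $\ell_j\nu_j$ maps an interval onto $\mathcal J$, then $\ell_{j+1}\nu_{j+1}$ is defined on that interval and maps a subinterval onto $\mathcal J$. We obtain a real $\nu\in2\mathcal J$ such that $\ell_j|\nu_j|\le C_1|\lambda|$ for all $j\le J_*$. Fix this $\nu$.

*Complex masses.* We claim that $V_j$ is holomorphic and obeys (19) for $\mu\in\Delta_j$, $j\le J_*$. Suppose this is known for indices below $j$. For $i<j$, the function $\mathcal Lq_i$ is then holomorphic on $\Delta_{i+1}$ and bounded by $C|\lambda|2^{-i}/\ell_i$. The Schwarz lemma gives
$$|\mathcal Lq_i(\mu)-\mathcal Lq_i(0)|\le C|\lambda|2^{-i}|\mu|.$$
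Summing over $i$, we get $\ell_j|\nu_j(\mu)|\le(C_1+C_2)|\lambda|$ on $\Delta_j$, with $C_2$ independent of $A$. The choice $A=1+2C_1+C_2$ closes the induction.

*The last step.* For $\mu\in\Omega$, let $J$ be the largest $j\le J_*$ with $\mu\in\Delta_j$. If there is none, put $J=0$; in that case $\|V_0\|_0\le C|\lambda|$ follows directly from Lemmas 2–4. If $J=J_*$, the remaining covariance $\chi_JS$ is zero. Otherwise it has scale $\ell_J$, by Lemma 3. One more application of Lemma 2, evaluated at $\psi=0$, gives
$$-\frac1{\beta N}\log\mathbb E_Se^{-V}=\sum_{j<J}f_j(\mu)+O(\ell_J^{-d-1}),\qquad|f_j|\le C\ell_j^{-d-1}. \tag{20}$$

*Perturbations.* Add to $V$ any even polynomial $V'$ without constant term, possibly containing the spectator. By Lemma 2 and (16), the distance between the two flows grows by at most a factor $\gamma^2$ per step. Hence all the integrations can still be carried out, with the same bounds on the $f_j$, provided that
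$$\|V'\|_{-1}\le c\,\ell_J^{-2}. \tag{21}$$

### 6.4 Proof of Proposition 2

The number $\nu$ depends on $n_t$. We pass to a subsequence along which it converges, and use (12). Since (20) is bounded uniformly in $n_t$, the partition function does not vanish for $\mu\in\Omega$.

(a) Take $V'=V(\psi+a\psi')-V(\psi)$, where $a$ is a small constant times $\beta^{-2}$. As $\ell_J\le\gamma\beta$, condition (21) holds. We obtain
$$\mathbb E_Se^{-V(\,\cdot\,+a\psi')}=e^{-U(\psi')}\,\mathbb E_Se^{-V},\qquad\|U\|_{\ell_J,b}\le1.$$
Introduce $2N$ Grassmann sources $\theta$ coupled to the fields at time zero. Completing the square gives
$$\frac{\mathbb E_S\,e^{(\theta,\psi)-V(\psi)}}{\mathbb E_Se^{-V}}=\exp\Big(-\tfrac12(\theta,S\theta)-U(-S\theta/a)\Big). \tag{22}$$

Give polynomials in $\theta$ the $\ell^1$ norm of their coefficients, with a weight $w$ for each variable. This norm is submultiplicative. By Lemma 3, the spatial sum of each piece of $S$ is bounded, uniformly in time. So $(S\theta)(y)$ has norm at most $Cw\log\beta$.

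Let $w$ be a small constant times $\beta^{-5}$. Then $(S\theta)(y)/a$ has norm at most $\beta^{-1}b\ell_J^{-d/2}$. Every term of $U$ has degree at least two, so $U(-S\theta/a)$ has norm at most $2\beta N\cdot\beta^{-2}$. The exponent in (22) therefore has norm at most $CN$.

It follows that the continued Gibbs expectation of every Majorana monomial $O$ is bounded by $w^{-2N}e^{CN}$. Finally,
$$e^{-\beta\mathcal H}=2^{-N}\sum_O\operatorname{Tr}\big(e^{-\beta\mathcal H}O^*\big)\,O,$$
and the sum has $4^N$ terms. This gives (1) with $\varphi=C\log\beta$.

(b) Take the index $J$ that belongs to $\mu=\pm\eta$. Then $\ell_J$ is of order $1/\eta$. Formula (20) holds with this $J$ also at $\mu=0$, since the later terms $f_j(0)$ add up to $O(\ell_J^{-d-1})$. Each $f_j$ with $j<J$ is holomorphic on $\Delta_{j+1}$. The Schwarz lemma gives
$$|f_j(\eta)+f_j(-\eta)-2f_j(0)|\le C\ell_j^{-d-1}(\ell_j\eta)^2\le C\eta^2.$$
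There are $O(\log(1/\eta))$ such terms.

Free energies and ground state energies per site differ by $O(1/\beta)=O(\eta^2)$. It thus remains to treat the free ground state energy, which is $-\frac12\sum_k\|h_\mu(k)\|$. The second difference of each term is at most $C\min(\eta,\eta^2/|k|)$ in modulus. Since $L\ge\eta^{-2}$, the average over $k$ is $O(\eta^2\log(1/\eta))$.

(c) For $|\mu|\ge\mu_2$, the length $\ell_J$ is bounded independently of $\beta$ and $L$. We may drop the constant term of $\bar A$. Then $V'=h\bar A$ obeys (21) in a fixed disc, and (20) gives the claim. ∎

### 6.5 Paths that Stay Critical

Let $d=1$. Suppose that $W$ is invariant under the Kramers–Wannier map $c_{x,1}\mapsto c_{x,2}$, $c_{x,2}\mapsto c_{x+1,1}$. In spin language, an example is $\sum_x(X_xX_{x+1}+Z_xZ_{x+2})$.

At $\mu=0$ this map preserves every $S_j$, commutes with $\Pi_j$, and reverses the sign of $\mathcal Lq$. So for $\nu=0$ all the $\nu_j$ vanish, even if $\lambda$ is complex. Reality of $\lambda$ was used only to choose $\nu$. Part (a) therefore holds for $H_0(0)+\lambda W$ in a complex disc $|\lambda|\le\lambda_0$.

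Every real $C^2$ path with $|\lambda(s)|\le\lambda_0/2$ is then regular. Theorem 1 applies to it, although the chain is at its self-dual critical point at all times.

## 7. A Smooth Ground State that Is Not Followed

We prove Theorem 3 by constructing the avalanche described in the introduction.

Label the sites $1,\dots,L$. A site has *level* $j$ if it is an odd multiple of $2^j$. A site $x$ of level $j\ge1$ has two *children* $x\pm2^{j-1}$, of level $j-1$. Let $\varepsilon_j=\exp(-4^j)$ and $n_x=|1\rangle\langle1|_x$, and put
$$H_*=\sum_x\varepsilon_{\mathrm{level}(x)}\,n_x.$$
For $s\le\frac12$, let $H(s)$ be $H_*$ conjugated by a smooth rotation, the same for all spins. The rotation exchanges $|0\rangle$ and $|1\rangle$ at $s=0$, and is the identity for $s\ge\frac13$.

Choose smooth functions $0\le f_2\le f_1\le1$, compactly supported in $(0,1)$, with $f_1(\frac12)=1$. We require that $f_2(u)=0$ for $u\ge\frac12$, and that $f_2(u)>0$ whenever $u<\frac12$ and $f_1(u)>0$.

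For $k\ge1$, let $u\in[0,1]$ be the affine coordinate on the interval
$$\Theta_k=\big[\tfrac12+2^{-k-1},\ \tfrac12+2^{-k}\big].$$
For $s\in\Theta_k$, define $H(s)$ by adding to $H_*$ the term
$$\varepsilon_{k-1}\Big(4f_1(u)\,n_x+f_2(u)\big(|011\rangle\langle100|+|100\rangle\langle011|\big)\Big) \tag{23}$$
for each site $x$ of level $k$ whose children lie in the chain. The three labels refer to $x$ and its two children.

The term (23) has diameter at most $2^k$. Its $n$-th derivative is $O(2^{kn}\varepsilon_{k-1})$. So all derivatives of $H$ are extensive. The triples in (23) are disjoint, and $f_2^2\le4f_1$. A two by two computation then gives $H(s)\ge\frac12H_*$ for $s\ge\frac12$. The vector $|0\cdots0\rangle$ has energy zero. This proves the first two properties.

Now let $j$ be large and take $\tau=\varepsilon_{j-1}^{-2}=\varepsilon_j^{-1/2}$. Consider a site of level $j$, the *root*, together with all its descendants. The only term that couples this tree to the other sites has norm $O(\varepsilon_j)$. Dropping it changes the state by $O(\tau\varepsilon_j)$, which tends to zero as $j\to\infty$.

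Initially all spins are in the state $|1\rangle$. Up to time $\frac12$ the root stays in this state, with an error $O(\tau\varepsilon_j)$. By the adiabatic theorem with a gap [14], each descendant follows its ground state to $|0\rangle$, with an error $O(1/\tau\varepsilon_{j-1})$.

The intervals $\Theta_j,\Theta_{j-1},\dots,\Theta_1$ then occur in this order. During $\Theta_k$, the span of $|100\rangle$ and $|011\rangle$ is invariant for each triple. On this span the Hamiltonian is
$$\varepsilon_{k-1}\begin{pmatrix}\varepsilon_k/\varepsilon_{k-1}+4f_1&f_2\\ f_2&2\end{pmatrix}.$$
For $u\in[0,\frac12]$ its gap is at least $c\varepsilon_{k-1}$, because $f_2$ vanishes there only when $f_1$ is $0$ or $1$. The lower eigenvector is $|100\rangle$ at $u=0$ and $|011\rangle$ at $u=\frac12$. For $u\ge\frac12$ the matrix is diagonal. So an excited parent is converted into two excited children, with an error $O(2^k/\tau\varepsilon_{k-1})$.

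The errors in one tree add up to
$$O\big(\tau\varepsilon_j+4^j/\tau\varepsilon_{j-1}\big),$$
which tends to zero. At $s=1$, every site of level $0$ in the tree is therefore excited with probability tending to one. These trees contain all odd sites, apart from $O(2^j)$ sites at the end of the chain. Along our sequence of values of $\tau$,
$$\liminf_{L\to\infty}\delta(1)\ge\tfrac12\varepsilon_0-o(1).$$
This proves Theorem 3. ∎
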